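\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\title{Anderson Hamiltonian in the full space:\\
essential self-adjointness by factorization}
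\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the Anderson Hamiltonian on $\R^2$ as $D^*D-W$, where $D$ is a first order
operator and $W$ is a continuous function of subpolynomial growth. This gives a short
proof of Ugurcan's theorem on essential self-adjointness, and of the almost sure strong
resolvent convergence of the regularized operators.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to give an elementary proof that the Anderson Hamiltonian
\[
H=-\Delta-Y(x)+\infty,\qquad x\in\R^2,
\]
with $Y$ a Gaussian white noise, is essentially self-adjoint. The symbol $\infty$ means
that $H$ is to be obtained as the limit of
\[
H_\eps=-\Delta-Y_\eps+c_\eps,
\]
where $Y_\eps$ is a mollification of $Y$ and $c_\eps\to\infty$. There are two obstacles.
The noise is too rough to be treated as a potential, and its growth at infinity makes $H$
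unbounded from below.

In finite volume only the first obstacle is present. The operator was constructed there
by paracontrolled calculus \cite{AC,GUZ} and by regularity structures \cite{Lab}. Its
quadratic form can also be reached through the exponential transform of Hairer and
Labb\'e \cite{HL}; see \cite{GUZ,MvZ,MO}.

On $\R^2$, essential self-adjointness is due to Ugurcan \cite{U}. He splits $Y=\xi+\eta$
as in \cite{GH}, builds $A=\Delta+\xi-\infty$ by weighted paracontrolled calculus, and
adds the growing function $\eta$ by the commutator theorem of Faris and Lavine
\cite{FL}. Ueki \cite{Ue} gave a second paracontrolled construction. The simplest
earlier construction that we know is that of Hsu and Labb\'e \cite{HsL}, which also
covers $\R^3$. They take the enhanced noise of \cite{HL}, solve the parabolic Anderson
model in Besov spaces with time dependent weights, and recover the generator from the
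Klein--Landau theorem on unbounded semigroups \cite{KL}. That route is extended to other
operators in \cite{FMM}, while \cite{MZ} studies the Schr\"odinger flow by combining the
splitting of \cite{GH} with the exponential transform.

Our proof rests on one identity. With $X_\eps=(1-\Delta)^{-1}Y_\eps$, we exhibit in
Section \ref{sec:ren} a vector field $b_\eps$ and a function $W_\eps$ such that
\begin{equation}\label{eq:intro}
H_\eps=D_\eps^*D_\eps-W_\eps,\qquad
D_\eps u=e^{X_\eps}\nabla(e^{-X_\eps}u)-b_\eps u,
\end{equation}
and such that $X_\eps$, $b_\eps$ and $W_\eps$ all converge \emph{locally uniformly}. The
convergence comes from a single Wiener chaos expansion, whose terms are bounded by the
inequalities of Young and H\"older. The limit $D^*D$ is self-adjoint and nonnegative
simply because $D$ is closed, and $W$ is an ordinary potential. The commutator estimate
then follows in Section \ref{sec:comm} from the Leibniz rule for $D$. Section
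\ref{sec:conv} proves the resolvent convergence. Sections \ref{sec:ren}--\ref{sec:conv}
use no Besov spaces, no products of distributions and no evolution equation. In Section
\ref{sec:partial} we translate the result into the normalization of \cite{U}. The
textbook facts on which we rely are stated in the Appendix.

Several ingredients are borrowed. The factor $e^{X}$ comes from \cite{HL}, and its
symmetric use with the weight $e^{2X}$ appears in \cite{MvZ,MO,MZ}. Factorizing a
Schr\"odinger operator through a Riccati equation is classical; see \cite{KPST,JMV} for
distributional potentials, and \cite{Moe} for the ground state transform of the Anderson
operator on the torus. The comparison with $H+c|x|^2$ is the method of \cite{FL}, as
applied in \cite{U}, and our weighted estimate is the usual Agmon-type computation. What
we believe to be new is the explicit corrector $b_\eps$, which removes the last
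distribution from the quadratic form, together with its direct construction.

\textbf{Notation:} We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product,
linear in the first argument, and the norm of $L^2=L^2(\R^2)$, for scalar or vector
valued functions. The norm of $L^p(\R^2)$ is $\|\cdot\|_p$, and $\jx=(1+|x|^2)^{1/2}$.
An operator $T$ has domain $\DD(T)$ and closure $\overline T$. Constants in $\lesssim$
are deterministic and independent of $\eps$ and $x$.

\section{Anderson Hamiltonian on $\R^2$}

We first fix the setting and state the results.

\begin{definition}
White noise is a real centered Gaussian family $(Y(f))_{f\in L^2(\R^2;\R)}$ with
$\E[Y(f)Y(g)]=\ip fg$, realized as a random tempered distribution. Fix a real Schwartz
function $\rho$ with $\int\rho=1$, let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ and
$\rho_0=\delta_0$, and let $G$ be the kernel of $(1-\Delta)^{-1}$. We put
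\[
Y_\eps=\rho_\eps*Y,\qquad G_\eps=\rho_\eps*G\quad(0\le\eps\le1),\qquad
c_\eps=\|\nabla G_\eps\|^2\quad(0<\eps\le1).
\]
\end{definition}

To cover different normalizations at once, we allow an additional potential. The basic
case is $U_\eps=0$.

\begin{definition}
A family $(U_\eps)_{\eps\in[0,1]}$ of real measurable functions is \emph{admissible} if
$\sup_\eps|U_\eps|$ is locally bounded and $o(|x|^2)$ at infinity, and $U_\eps\to U_0$
locally uniformly as $\eps\to0$.
\end{definition}

\begin{theorem}\label{thm:main}
Almost surely there are a self-adjoint operator $P\ge0$ on $L^2$ and a real continuous
function $W$, both independent of $\rho$, with $W=O(\jx^\delta)$ for all $\delta>0$ and
with the following properties. For any admissible family $(U_\eps)$, let
\[
H=P-W+U_0\qquad\text{on}\qquad \CC_2=\{f\in\DD(P):\ |x|^2f\in L^2\}.
\]
\begin{enumerate}
\item[(i)] For every $c>0$ and all large $K$, the operator $N=H+c|x|^2+K$ is self-adjoint
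on $\CC_2$, $N\ge1$, and
\begin{equation}\label{eq:comm}
\pm i\big(\ip{Nf}{Hf}-\ip{Hf}{Nf}\big)\le\sqrt{8c}\,\ip{Nf}{f},\qquad f\in\CC_2.
\end{equation}
\item[(ii)] $H$ is essentially self-adjoint on $\CC_2$, and
$\CC_2=\{f\in\DD(\overline H):|x|^2f\in L^2\}$.
\item[(iii)] As $\eps\to0$, the closures of $-\Delta-Y_\eps+c_\eps+U_\eps$ on
$C_c^\infty$ converge to $\overline H$ in the strong resolvent sense.
\end{enumerate}
\end{theorem}

The theorem of \cite{U} is phrased in terms of a partial noise. Let $(\Delta_j)_{j\ge-1}$
be the Littlewood--Paley blocks and $f\circ g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg$. Let
$(w_n)_{n\ge1}$ be a smooth dyadic partition of unity in space, so that $\jx\asymp2^n$ on
the support of $w_n$. Let $0\le L_n\le an$ for some $a<1$; in \cite{U}, $L_n$ is a small
multiple of $n$. Put
\[
\eta_\eps=\sum_nw_n\Delta_{<L_n}Y_\eps,\qquad \eta=\eta_0,\qquad
\xi_\eps=Y_\eps-\eta_\eps,\qquad
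\tilde c_\eps(x)=\E\big[\xi_\eps\circ(G*\xi_\eps)(x)\big].
\]

\begin{corollary}[{\cite[Theorem 2.5]{U}}]\label{cor:U}
Almost surely, for every $K\in\R$, the operators
$A_\eps=\Delta+\xi_\eps-\tilde c_\eps(x)-K$ converge in the strong resolvent sense to a
self-adjoint operator $A$, and
\[
\{f\in\DD(A):\jx^2f\in L^2\}=\CC_2 .
\]
The operator $H=-A-\eta$ is essentially self-adjoint on this space. For every $c>0$ and
all large $K$, the operator $N=H+c|x|^2$ is self-adjoint on $\CC_2$, $N\ge1$, and
\eqref{eq:comm} holds.
\end{corollary}

\begin{remark}
The operator called $A$ in \cite[Section 2.1]{U} is the resolvent limit of these same
$A_\eps$, with a large constant $K=K_\Xi$, so it is our $A$. This observation only
matches the two statements. No result of \cite{U} enters our proofs, and in particular we
prove the existence of the limit. We neither use nor reprove the other results of
\cite{U}, such as the paracontrolled parametrization of $\DD(A)$, the semiboundedness and
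norm resolvent approximation of $A$, or the well-posedness of the nonlinear equations.
\end{remark}

\subsection{Renormalization of the noise and factorization}\label{sec:ren}

Let $X_\eps(x)=Y(G_\eps(x-\cdot))$ for $\eps\in[0,1]$. For $\eps>0$ the kernel $G_\eps$
is a Schwartz function, $X_\eps$ is smooth, and we define
\begin{equation}\label{eq:fields}
\begin{aligned}
M_\eps&=e^{2X_\eps}\big(|\nabla X_\eps|^2-c_\eps\big),&\qquad m_\eps&=G*M_\eps,\\
b_\eps&=e^{-2X_\eps}\nabla m_\eps,&
W_\eps&=X_\eps+e^{-2X_\eps}m_\eps+|b_\eps|^2.
\end{aligned}
\end{equation}
We will see below that $M_\eps$ and its derivatives grow at most polynomially, so that
$m_\eps$ is well defined and smooth. The following computation explains the definitions.
Dropping the index, let $\beta=\nabla X+b$. Since $\Delta X=X-Y$ and $\Delta m=m-M$,
\begin{align*}
\div\beta+|\beta|^2
&=\Delta X+|\nabla X|^2+e^{-2X}\div(e^{2X}b)+|b|^2\\
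&=X-Y+|\nabla X|^2+e^{-2X}(m-M)+|b|^2=-Y+c+W .
\end{align*}
The operator in \eqref{eq:intro} is $D_\eps=\nabla-\beta_\eps$, and
$(\nabla-\beta)^*(\nabla-\beta)=-\Delta+\div\beta+|\beta|^2$. Therefore
\begin{equation}\label{eq:fact}
D_\eps^*D_\eps-W_\eps=-\Delta-Y_\eps+c_\eps\qquad\text{on }C_c^\infty,\quad\eps>0.
\end{equation}

All the renormalization is contained in the next statement.

\begin{proposition}\label{prop:ren}
Almost surely $X_\eps(x)$, $b_\eps(x)$ and $W_\eps(x)$ extend to continuous functions of
$(\eps,x)\in[0,1]\times\R^2$, and
$\sup_\eps(|X_\eps|+|b_\eps|+|W_\eps|)=O(\jx^\delta)$ for all $\delta>0$. Their values at
$\eps=0$ do not depend on $\rho$.
\end{proposition}

We need two lemmas. We say that a random field $F_\eps(x)$ on $[0,1]\times\R^2$ has
\emph{order} $s\ge0$ if, for every $p<\infty$ and whenever $|x-x'|\le2$,
\[
\|F_\eps(x)\|_{L^p(\Omega)}\lesssim_p\jx^s,\qquad
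\|F_\eps(x)-F_{\eps'}(x')\|_{L^p(\Omega)}\lesssim_p
\jx^s\big(|\eps-\eps'|+|x-x'|\big)^{1/3}.
\]

\begin{lemma}\label{lem:kol}
A field of order $s$ has a jointly continuous version, and almost surely
$\sup_\eps|F_\eps(x)|=O(\jx^{s+\delta})$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Let $S_k$ be the supremum of $|F|$ on the cube $[0,1]\times(k+[0,1]^2)$,
$k\in\mathbb Z^2$. Kolmogorov's criterion (A2) gives continuity and
$\E S_k^p\lesssim_p\langle k\rangle^{sp}$ for $p>9$. If also $\delta p>2$, then
$\sum_k\langle k\rangle^{-(s+\delta)p}S_k^p$ has finite expectation.
\end{proof}

\begin{lemma}\label{lem:young}
For $\varphi,h_1,h_2\in L^{3/2}(\R^2)$ and $g_1,\dots,g_n\in L^2$, the function
\[
T(\varphi;h_1,h_2,g_1,\dots,g_n)
=\int\varphi(y)\,h_1(y-\cdot)\otimes h_2(y-\cdot)\otimes
\bigotimes_{k=1}^ng_k(y-\cdot)\,dy
\]
on $(\R^2)^{n+2}$ satisfies
$\|T\|_{L^2}\le\|\varphi\|_{3/2}\|h_1\|_{3/2}\|h_2\|_{3/2}\prod_k\|g_k\|_2$.
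\end{lemma}

\begin{proof}
We may assume that all functions are nonnegative. With $f^\star(y)=\int f(y+z)f(z)\,dz$,
Tonelli's theorem gives
$\|T\|_{L^2}^2=\int_{\R^2}\varphi^\star h_1^\star h_2^\star\prod_kg_k^\star$. By Young's
inequality, $\|f^\star\|_3\le\|f\|_{3/2}^2$ and $\|f^\star\|_\infty\le\|f\|_2^2$.
H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ren}]
\emph{The kernels.} The bounds (A3) imply that $G\in W^{1,1}\cap W^{1,3/2}$ and that
\[
\|\nabla G(\cdot-h)-\nabla G\|_{3/2}^{3/2}\lesssim
\int_{|x|\le3|h|}|x|^{-3/2}dx+|h|^{3/2}\int_{|x|>2|h|}|x|^{-3}dx\lesssim|h|^{1/2}.
\]
Also $\|G(\cdot-h)-G\|_{3/2}\lesssim\min(|h|,1)$. Since
$G_\eps=\int\rho(y)G(\cdot-\eps y)\,dy$, it follows that
\begin{equation}\label{eq:holder}
(\eps,x)\mapsto G_\eps(x-\cdot)\ \text{ is bounded and $\tfrac13$-H\"older from }
[0,1]\times\R^2\text{ to }W^{1,3/2}\subset L^2 .
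\end{equation}

\emph{The Gaussian field.} By \eqref{eq:holder}, $X$ has order $0$. So do $e^{\pm2X}$,
because $|e^s-e^t|\le|s-t|(e^s+e^t)$ and $X_\eps(x)$ is a centered Gaussian of bounded
variance. Thus Lemma \ref{lem:kol} applies to these three fields. For $\eps>0$, the
derivatives of $X_\eps=G_\eps*Y$ are continuous in $(\eps,x)$ and polynomially bounded,
locally uniformly in $\eps$, because $Y$ is tempered. By the bound on $e^{2X}$, the same
holds for $M_\eps$ and hence for $m_\eps$.

\emph{The corrector.} Let $\eps>0$. The functions $G_\eps$ and $\partial_jG_\eps$ are
orthogonal in $L^2$, and $c_\eps=\sum_j\|\partial_jG_\eps\|^2$. Hence (A1) gives
\[
M_\eps(y)=e^{2\|G_\eps\|^2}\sum_{j=1}^2\sum_{n\ge0}\frac{2^n}{n!}\,
I_{n+2}\big(\partial_jG_\eps(y-\cdot)^{\otimes2}\otimes G_\eps(y-\cdot)^{\otimes n}\big),
\]
with convergence in $L^2(\Omega)$, uniformly in $y$. Let $\varphi$ be one of the
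integrable functions $G,\partial_1G,\partial_2G$. Integrating against $\varphi(x-y)$, we
obtain
\begin{equation}\label{eq:chaos}
\varphi*M_\eps(x)=e^{2\|G_\eps\|^2}\sum_{j=1}^2\sum_{n\ge0}\frac{2^n}{n!}\,
I_{n+2}\Big(T\big(\varphi(x-\cdot);\partial_jG_\eps,\partial_jG_\eps,
\underbrace{G_\eps,\dots,G_\eps}_{n}\big)\Big).
\end{equation}
By Lemma \ref{lem:young}, \eqref{eq:holder} and (A1), the $n$-th term has $L^p(\Omega)$
norm at most
\[
C_p^{\,n+1}\,\frac{\sqrt{(n+2)!}}{n!}
\]
for all $\eps\in[0,1]$, \emph{including} $\eps=0$. This is summable, so the right-hand
side of \eqref{eq:chaos} defines a field on $[0,1]\times\R^2$. To estimate its
increments, change the $n+3$ arguments of the multilinear map $T$ one at a time. By
\eqref{eq:holder}, this gives the same bound multiplied by
$(n+3)(|\eps-\eps'|+|x-x'|)^{1/3}$, which is still summable. The prefactor is bounded and
$\frac13$-H\"older in $\eps$.

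Thus $m$ and $\nabla m$ extend to fields of order $0$. Their continuous versions agree
with \eqref{eq:fields} for all $\eps>0$ simultaneously, since both are continuous there.
Lemma \ref{lem:kol} and the formulas for $b_\eps$ and $W_\eps$ now give the continuity
and the growth bound. At $\eps=0$ only $G_0=G$ occurs, so $\rho$ plays no role.
\end{proof}

\subsection{Commutator estimate and essential self-adjointness}\label{sec:comm}

This subsection is deterministic. Let $X:\R^2\to\R$ and $b:\R^2\to\R^2$ be any continuous
functions, and define
\[
Du=e^X\nabla(e^{-X}u)-bu,\qquad
\DD(D)=\{u\in L^2:\ e^{-X}u\in H^1_\loc,\ Du\in L^2\}.
\]
The domain contains the dense space $e^XC_c^\infty$. The identity
\begin{equation}\label{eq:grad}
\nabla(e^{-X}u)=e^{-X}(Du+bu)
\end{equation}
shows that $D$ is closed. By (A4), $P=D^*D$ is self-adjoint and nonnegative.

If $u\in\DD(D)$ and $\phi$ is real, bounded and Lipschitz, then $\phi u\in\DD(D)$ and
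$D(\phi u)=\phi Du+u\nabla\phi$. In particular
\begin{equation}\label{eq:leib}
\ip{Du}{D(\phi^2u)}=\|\phi Du\|^2+2\ip{\phi Du}{u\nabla\phi}.
\end{equation}
Another consequence is that $\chi(\cdot/R)u\to u$ in the graph norm of $D$ as
$R\to\infty$, if $\chi\in C_c^\infty$ equals $1$ near the origin.

Fix $c>0$ and $K\ge2$. The function $r(x)=\big(\frac12(K+c|x|^2)\big)^{1/2}\ge1$ is
Lipschitz with constant $\ell=\sqrt{c/2}$. Let $V$ be real and measurable with
$|V|\le r^2$. On $\CC_2=\{u\in\DD(P):|x|^2u\in L^2\}$ we consider the symmetric operators
\[
H=P+V,\qquad N=H+2r^2=H+c|x|^2+K .
\]
The space $Q=\{u\in\DD(D):ru\in L^2\}$ is a Hilbert space for the inner product
\begin{equation}\label{eq:form}
\mathfrak n(u,v)=\ip{Du}{Dv}+\int(V+2r^2)u\bar v,\qquad
\mathfrak n(u,u)\ge\|Du\|^2+\|ru\|^2 .
\end{equation}
Its compactly supported elements are dense in it, and $\mathfrak n(u,v)=\ip{Nu}v$ for
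$u\in\CC_2$, $v\in Q$.

\begin{proposition}\label{prop:N}
The operator $N\ge1$ is self-adjoint on $\CC_2$ and maps it onto $L^2$. For $u\in\CC_2$
and $R\ge0$,
\begin{equation}\label{eq:tail}
\|r(r-R)_+u\|\le\|\one_{r>R}Nu\|+\ell\,\|\one_{r>R}u\| .
\end{equation}
\end{proposition}

\begin{proof}
Given $g\in L^2$, the Riesz representation theorem provides $u\in Q$ with
$\mathfrak n(u,v)=\ip gv$ for all $v\in Q$. Take $v=\phi^2u$, where
$\phi=\min((r-R)_+,S)$ and $S>0$. The real part of \eqref{eq:leib} is at least
$-\|u\nabla\phi\|^2$. Since $\phi\le r\one_{r>R}$ and $|\nabla\phi|\le\ell\one_{r>R}$, we
get
\[
\|r\phi u\|^2\le\ell^2\|\one_{r>R}u\|^2+\|\one_{r>R}g\|\,\|r\phi u\| .
\]
Hence $\|r\phi u\|\le\|\one_{r>R}g\|+\ell\|\one_{r>R}u\|$. Letting $S\to\infty$ gives
\eqref{eq:tail} with $g$ in place of $Nu$, and $R=0$ shows that $r^2u\in L^2$.

Therefore $h=g-(V+2r^2)u$ lies in $L^2$. The equation $\ip{Du}{Dv}=\ip hv$ holds for
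compactly supported $v\in\DD(D)$, and so for all $v\in\DD(D)$. This means that
$u\in\DD(P)$ and $Pu=h$, that is, $u\in\CC_2$ and $Nu=g$. Thus $N$ is onto, and $N\ge1$
by \eqref{eq:form}. Its inverse is bounded, everywhere defined and symmetric, so $N$ is
self-adjoint.
\end{proof}

\begin{proposition}\label{prop:esa}
The estimate \eqref{eq:comm} holds, $H$ is essentially self-adjoint on $\CC_2$, and
$\CC_2=\{u\in\DD(\overline H):|x|^2u\in L^2\}$.
\end{proposition}

\begin{proof}
Let $u\in\CC_2$ and $\phi=\min(r,S)$. By \eqref{eq:leib} and \eqref{eq:form},
\[
|\Im\ip{Pu}{\phi^2u}|=2\,|\Im\ip{Du}{\phi u\nabla\phi}|
\le2\ell\,\|Du\|\,\|ru\|\le\ell\,\ip{Nu}u .
\]
We have $\Im\ip{Hu}{Nu}=2\Im\ip{Pu}{r^2u}$ and $r^2u\in L^2$. Letting $S\to\infty$ thus
gives
\[
|\Im\ip{Hu}{Nu}|\le2\ell\,\ip{Nu}u ,
\]
which is \eqref{eq:comm} because $4\ell=\sqrt{8c}$.

We conclude as in \cite{FL}. Let $\mu$ be real with $|\mu|>2\ell$, and let $g$ be
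orthogonal to the range of $H-i\mu$. Write $g=Nu$ with $u\in\CC_2$. Then
\[
0=\Im\ip{(H-i\mu)u}{Nu}=\Im\ip{Hu}{Nu}-\mu\ip{Nu}u ,
\]
which forces $\ip{Nu}u=0$ and $g=0$. So the range is dense for both signs of $\mu$, and
$H$ is essentially self-adjoint.

Finally, let $u\in\DD(\overline H)$ with $r^2u\in L^2$. Then
$\ip{Nv}u=\ip v{\overline Hu+2r^2u}$ for all $v\in\CC_2$, whence $u\in\DD(N^*)=\CC_2$.
\end{proof}

\subsection{Resolvent convergence and construction of the Hamiltonian}\label{sec:conv}

Now let $(X_\eps,b_\eps,V_\eps)$, $\eps\in[0,1]$, be data as in Section \ref{sec:comm},
with $|V_\eps|\le r^2$ for one fixed $r$. The associated objects carry the index $\eps$.

\begin{proposition}\label{prop:conv}
If $(X_\eps,b_\eps,V_\eps)\to(X_0,b_0,V_0)$ locally uniformly, then
$\overline{H_\eps}\to\overline{H_0}$ in the strong resolvent sense.
\end{proposition}

\begin{proof}
Fix $u\in\DD(H_0)$, and put $g=N_0u$ and $u_\eps=N_\eps^{-1}g$. We will show that
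$u_\eps\to u$ and $H_\eps u_\eps\to H_0u$ in $L^2$.

By \eqref{eq:form}, $\|D_\eps u_\eps\|$ and $\|ru_\eps\|$ are at most $\|g\|$. By
\eqref{eq:grad}, $e^{-X_\eps}u_\eps$ is bounded in $H^1_\loc$ along any sequence
$\eps\to0$. By Rellich's theorem, a subsequence converges weakly in $H^1_\loc$ and
strongly in $L^2_\loc$. Along it, $u_\eps\to\tilde u$ strongly and
$D_\eps u_\eps\to D_0\tilde u$ weakly in $L^2_\loc$, and $\tilde u\in Q_0$ by lower
semicontinuity.

For compactly supported $v\in Q_0$, the functions $v_\eps=e^{X_\eps-X_0}v\in Q_\eps$ have
the same support, and $v_\eps\to v$, $D_\eps v_\eps\to D_0v$ in $L^2$. Passing to the
limit in $\mathfrak n_\eps(u_\eps,v_\eps)=\ip g{v_\eps}$ gives
$\mathfrak n_0(\tilde u,v)=\ip gv=\mathfrak n_0(u,v)$. By density, $\tilde u=u$. Hence
$u_\eps\to u$ in $L^2_\loc$ as $\eps\to0$.

On $\{r>2R\}$ we have $r\le2(r-R)$, so \eqref{eq:tail} yields
\[
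\|\one_{r>2R}\,r^2u_\eps\|\le2\|\one_{r>R}g\|+2\ell\|g\|/R ,
\]
which tends to $0$ as $R\to\infty$, uniformly in $\eps$. Therefore $r^2u_\eps\to r^2u$ in
$L^2$. It follows that $u_\eps\to u$ and $H_\eps u_\eps=g-2r^2u_\eps\to H_0u$.

For $z\notin\R$ and $f=(H_0-z)u$ we now have
\[
\|(\overline{H_\eps}-z)^{-1}f-u_\eps\|\le|\Im z|^{-1}\|f-(H_\eps-z)u_\eps\|\to0 ,
\]
so $(\overline{H_\eps}-z)^{-1}f\to u=(\overline{H_0}-z)^{-1}f$. These $f$ are dense by
Proposition \ref{prop:esa}, and the resolvents are bounded by $|\Im z|^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a realization for which Proposition \ref{prop:ren} holds. Set $P=D_0^*D_0$, $W=W_0$
and $V_\eps=U_\eps-W_\eps$. Given $c>0$, we have $\sup_\eps|V_\eps|\le r^2$ for all large
$K$. Propositions \ref{prop:N} and \ref{prop:esa} give (i) and (ii), and Proposition
\ref{prop:conv} gives $\overline{H_\eps}\to\overline H$.

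For $\eps>0$, by \eqref{eq:fact}, $\overline{H_\eps}$ is a self-adjoint extension of
$-\Delta-Y_\eps+c_\eps+U_\eps$ on $C_c^\infty$. Passing to the limit in
$(1-\Delta)X_\eps=Y_\eps$ gives $(1-\Delta)X_0=Y$, so that
$Y_\eps=((1-\Delta)\rho_\eps)*X_0=O(\jx)$. By (A5) the self-adjoint extension is unique
and equals the closure. This proves (iii).
\end{proof}

\subsection{The operator with the partial noise}\label{sec:partial}

It remains to check that the normalization of \cite{U} differs from ours by an admissible
potential.

\begin{lemma}\label{lem:partial}
Almost surely $(\eta_\eps)$ is admissible. The deterministic functions
$d_\eps=\tilde c_\eps-c_\eps$ extend to $\eps=0$ as an admissible family.
\end{lemma}

\begin{proof}
The kernel $k_n$ of $\Delta_{<L_n}$ satisfies $\|k_n\|\lesssim2^{an}$ and
$\|\nabla k_n\|\lesssim2^{2an}$. Hence, for $|x-x'|\le2$,
\[
\|\eta_\eps(x)\|_{L^2(\Omega)}\lesssim\jx^a,\qquad
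\|\eta_\eps(x)-\eta_{\eps'}(x')\|_{L^2(\Omega)}\lesssim
\jx^{2a}\big(|\eps-\eps'|+|x-x'|\big).
\]
Being Gaussian, the field $\eta$ has order $2a<2$, and Lemma \ref{lem:kol} gives the
first claim.

Blocks with $|i-j|>1$ are orthogonal, so
$\E[Y_\eps\circ X_\eps]=\ip{\rho_\eps}{G_\eps}=\|G_\eps\|^2+c_\eps$. Writing
$\zeta_\eps=G*\eta_\eps$ and expanding $\xi_\eps=Y_\eps-\eta_\eps$, we obtain
\[
d_\eps=\|G_\eps\|^2+\sum_{|i-j|\le1}\E\big[\Delta_i\eta_\eps\,\Delta_j\zeta_\eps
-\Delta_i\eta_\eps\,\Delta_jX_\eps-\Delta_iY_\eps\,\Delta_j\zeta_\eps\big].
\]
By scaling, the kernels of $\Delta_i$ and $\Delta_j(1-\Delta)^{-1}$ have norms $O(2^i)$
and $O(2^{-j})$ in $L^2$, and norms $O(1)$ and $O(2^{-2j})$ in
$L^1(\langle y\rangle^ady)$. Therefore, at the point $x$, the $L^2(\Omega)$ norms of
\[
\Delta_iY_\eps,\quad\Delta_jX_\eps,\quad\Delta_i\eta_\eps,\quad\Delta_j\zeta_\eps
\qquad\text{are}\qquad
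O(2^i),\quad O(2^{-j}),\quad O(\jx^a),\quad O(2^{-2j}\jx^a)
\]
respectively. All four are continuous from $[0,1]\times\R^2$ to $L^2(\Omega)$. By the
Cauchy--Schwarz inequality, each summand is continuous in $(\eps,x)$ and
$O(2^{-i}\jx^{2a})$. So $d$ extends continuously to $[0,1]\times\R^2$, with
$|d_\eps(x)|\lesssim\jx^{2a}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:U}]
We have $-A_\eps=-\Delta-Y_\eps+c_\eps+(\eta_\eps+d_\eps+K)$. Apply Theorem
\ref{thm:main}(ii) and (iii) with $U_\eps=\eta_\eps+d_\eps+K$. This gives the convergence
and the description of $\CC_2$, and shows that
\[
-A-\eta=(P-W+d_0)+K\qquad\text{on }\CC_2 .
\]
Now apply Theorem \ref{thm:main}(i) and (ii) with $U_\eps=d_\eps$. The operator $N$ there
is the one in the corollary. Adding the constant $K$ to $H$ affects neither essential
self-adjointness nor the left-hand side of \eqref{eq:comm}.
\end{proof}

\appendix
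\section{Appendix: some classical facts}

\textbf{(A1) Wiener chaos} \cite[Sections 1.1 and 1.4]{Nua}. Let $I_n$ be the multiple
Wiener--It\^o integral with respect to $Y$. For $p\ge2$ and $f\in L^2((\R^2)^n)$,
\[
\|I_n(f)\|_{L^p(\Omega)}\le(p-1)^{n/2}\sqrt{n!}\,\|f\|_{L^2}.
\]
For real $g,h\in L^2$ with $\ip gh=0$, the exponential formula and the product formula
read
\[
e^{2Y(g)}=e^{2\|g\|^2}\sum_{n\ge0}\frac{2^n}{n!}I_n(g^{\otimes n}),\qquad
\big(Y(h)^2-\|h\|^2\big)I_n(g^{\otimes n})=I_{n+2}(h^{\otimes2}\otimes g^{\otimes n}),
\]
and the series converges in every $L^p(\Omega)$, $p<\infty$.

\textbf{(A2) Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. Let $p>9$, and let $F$ be
a random field on $[0,1]^3$ with $\|F(t)\|_{L^p(\Omega)}\le L$ and
$\|F(t)-F(t')\|_{L^p(\Omega)}\le L|t-t'|^{1/3}$. Then $F$ has a continuous version, and
$\|\sup_t|F(t)|\|_{L^p(\Omega)}\le C_pL$.

\textbf{(A3) The Green function.} One has $G(x)=(2\pi)^{-1}K_0(|x|)$, with $K_0$ the
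modified Bessel function. In particular, for $x\ne0$,
\[
|G(x)|+|\nabla G(x)|\lesssim|x|^{-1}e^{-|x|/2},\qquad|\nabla^2G(x)|\lesssim|x|^{-2}.
\]

\textbf{(A4) Von Neumann's theorem} \cite[Theorem V.3.24]{Kato}. If $D$ is a closed,
densely defined operator between Hilbert spaces, then $D^*D$ is self-adjoint and
nonnegative.

\textbf{(A5) Ordinary potentials} \cite[Corollary to Theorem X.38]{RS}. If
$V\in L^2_\loc(\R^2)$ is real and $V\ge-C\jx^2$, then $-\Delta+V$ is essentially
self-adjoint on $C_c^\infty$. We use this only for $\eps>0$, where it says that the
regularized operators are unambiguously defined.

\end{document}
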